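\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{Vol}}

\begin{document}

\title{A short proof of Gr\"unbaum's inequality\\
for $s$-concave measures, with its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Langharst, Liu, Mar\'in Sola and Tang determined the $s$-concave
probability measures, $s>-1$, that are extremal in Gr\"unbaum's inequality.
Their proof starts from Dubuc's description of equality in the
Borell-Brascamp-Lieb inequality and continues with separate arguments for
$s>0$, $s=0$ and $s<0$. We give one short argument for all $s$, which does not
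use the equality cases of any Brunn-Minkowski-type inequality. A projective
change of variables gives all sections of an extremal density the same mass,
and the strict concavity of the square root then forces them to be translates
of one another. We also obtain their Gaussian theorem without using the
equality cases of Ehrhard's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

If the boundary of a half-space $H^-$ passes through the barycenter of a convex
body $K\subset\R^n$, then, by a theorem of Gr\"unbaum \cite{Gru},
\[
\vol_n(K\cap H^-)\geq \left(\frac{n}{n+1}\right)^n\vol_n(K),
\]
and only cones attain the bound. Versions for measures were proved by
L.~Lov\'asz and S.~Vempala \cite{LV} in the log-concave case, by
S.~Myroshnychenko, M.~Stephen and N.~Zhang \cite{MSZ} for $s$-concave measures
with $s>0$, and by V.-E.~Brunel, S.~Ohta and J.~Serres \cite{BOS} for all
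$s>-1$. The extremal densities were then found by M.~Fradelizi, D.~Langharst,
J.~Liu, F.~Mar\'in Sola and S.~Tang \cite[Theorem~1.4]{FLLMT}. The purpose of
this note is to give a simpler proof of that theorem.

We first fix the terminology. For $a,b>0$ and $\lambda\in(0,1)$, let
$M_p^{(\lambda)}(a,b)=((1-\lambda)a^p+\lambda b^p)^{1/p}$, extended by
continuity to $p\in\{0,\pm\infty\}$. A function $\psi\geq0$ is
\emph{$p$-concave}, and a Radon measure $\mu$ is \emph{$s$-concave}, if
\[
\psi((1-\lambda)x+\lambda y)\geq M_p^{(\lambda)}(\psi(x),\psi(y)),
\qquad
\mu((1-\lambda)A+\lambda B)\geq M_s^{(\lambda)}(\mu(A),\mu(B)),
\]
respectively, for all $\lambda\in(0,1)$, all points with $\psi(x)\psi(y)>0$ and
all Borel sets with $\mu(A)\mu(B)>0$. Both conditions weaken as the exponent
decreases, and $(-\infty)$-concave measures are called \emph{convex}. The two
notions are linked by the following classical result.

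\begin{thm}[Borell's classification \cite{Bor}]
\label{t:borell}
Let $\mu$ be a Radon measure on $\R^n$ whose support has an affine hull $E$ of
dimension $d\geq1$. Then $\mu$ is $s$-concave if and only if $s\leq\frac1d$ and
$\mu$ has a $p$-concave density on $E$, where $p=\frac{s}{1-ds}$. Here
$p=-\frac1d$ if $s=-\infty$, and $p=+\infty$ if $s=\frac1d$.
\end{thm}

We can now state the main theorem. We write $g_\mu=\int x\,d\mu(x)$ for the
barycenter of a probability measure $\mu$, and we set
\[
I_s=\{r<0:\ 1+sr>0\}.
\]

\begin{thm}[{\cite[Theorem~1.4]{FLLMT}}]
\label{t:main}
Let $\mu$ be an $s$-concave probability measure on $\R^n$, with $s>-1$, and let
$u$ be a unit vector. Then $g_\mu$ exists, and the half-space
$H^-=\{x:\langle x-g_\mu,u\rangle\leq0\}$ satisfies
\begin{equation}
\label{eq:main}
\mu(H^-)\geq(1+s)^{-1/s},
\end{equation}
where the right-hand side means $1/e$ if $s=0$.

Suppose that $\mu$ is not a point mass. Let $E,d,p$ be as in
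Theorem~\ref{t:borell}, let $\psi$ be the density of $\mu$ on $E$, and let
$E_0$ be the linear subspace parallel to $E$. Equality holds in \eqref{eq:main}
if and only if there are a point $x_0\in E$, a vector $v\in E_0$ with
$\langle v,u\rangle>0$, and a $p$-concave function $w$ on $E_0\cap u^\perp$
such that, for almost all $(z,r)\in(E_0\cap u^\perp)\times\R$,
\begin{equation}
\label{eq:form}
\psi(x_0+z+rv)=
\begin{cases}
(1+sr)^{1/p}\,w\!\left(\dfrac{z}{1+sr}\right), & r\in I_s,\ s\neq0,\\[2mm]
e^{r}\,w(z), & r\in I_s,\ s=0,\\
0, & r\notin I_s.
\end{cases}
\end{equation}
\end{thm}

Thus an extremal measure lives on a bounded cone if $s>0$, on a half-cylinder
if $s=0$, and on an unbounded cone with its tip cut off if $s<0$. The
parameters in \eqref{eq:form} are normalized differently from those in
\cite{FLLMT}. Remark~\ref{r:compare} converts one form into the other and
records two small corrections to the formulas printed there.

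The inequality \eqref{eq:main} is quick, and for it we keep the argument of
\cite{FLLMT}, which also identifies the marginal of an extremal measure in the
direction $u$. The difficulty is to recover the measure from this marginal. In
\cite{FLLMT} this is done by applying a refinement of S.~Dubuc's theorem
\cite{Dub} on equality in the Borell-Brascamp-Lieb inequality to truncations of
the support. The resulting family of homotheties is then computed, and the
density is obtained by a different limiting argument in each of the three
regimes, with recession functions for $s\leq0$. There are newer proofs of
Dubuc's theorem, by optimal transport for compactly supported functions
\cite{BK} and by level sets for the Pr\'ekopa-Leindler inequality \cite{MR},
but they concern only the first of these steps.

Our proof needs none of these steps. In the variables $(z,r)/(1+sr)$, and after
division by the factor in front of $w$ in \eqref{eq:form}, an extremal density
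is still $p$-concave and its sections have mass one. From then on $s$ plays no
role, and it remains to see that the sections are translates of one another.
This can be tested on planar projections, where it comes down to the single
line \eqref{eq:key} below. The only result of Brunn-Minkowski theory that we
use is Theorem~\ref{t:borell}, which is already needed to state
Theorem~\ref{t:main} and says nothing about equality.

The tools themselves are classical. The change of variables is the perspective
construction of convex analysis \cite[\S5]{Roc}. The planar computation is the
proof by quantiles of the one-dimensional Borell-Brascamp-Lieb inequality,
which goes back to R.~Henstock and A.~Macbeath \cite{HM}; see also \cite{Gar}.
The reduction by projections is the Cram\'er-Wold device \cite{CW}. It was
applied to the Pr\'ekopa-Leindler deficit by D.~Bucur and I.~Fragal\`a
\cite{BF}, and D.~Klain \cite{Kla} used projections in a similar spirit for the
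equality case of the Brunn-Minkowski inequality.

The other multidimensional equality characterization in \cite{FLLMT} concerns
the standard Gaussian measure $\gamma_n$. Let $\varphi$ and $\Phi$ be the
density and the distribution function of $\gamma_1$.

\begin{thm}[{\cite[Theorem~1.3]{FLLMT}}]
\label{t:gauss}
Let $K\subset\R^n$ be a convex set with $t=\gamma_n(K)>0$, let
$g=\frac1t\int_Kx\,d\gamma_n(x)$, and let
$H^-=\{x:\langle x-g,u\rangle\leq0\}$ for a unit vector $u$. Then
\[
\gamma_n(K\cap H^-)\geq\Phi\left(-\frac{\varphi(\Phi^{-1}(t))}{t}\right).
\]
Equality holds if and only if the closure of $K$ is
$\{x:\langle x,u\rangle\leq r_1\}$ for some $r_1\in(-\infty,+\infty]$.
\end{thm}

In \cite{FLLMT}, the last assertion is deduced from the equality cases of
Ehrhard's inequality \cite{Ehr2}. As a complement, which is not needed for
Theorem~\ref{t:main}, we show that the inequality alone suffices.

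Section~\ref{s:low} contains two lemmas, one on the line and one in the plane,
and Section~\ref{s:high} extends the second to every dimension.
Theorems~\ref{t:main} and~\ref{t:gauss} are proved in Sections~\ref{s:proof}
and~\ref{s:gauss}.

\section{Results in dimensions one and two}
\label{s:low}

The first lemma and its proof are taken from \cite{FLLMT}; it is their
Theorem~1.1 in probabilistic language.

\begin{lem}
\label{l:jensen}
Let $T$ be an integrable random variable with a continuous distribution
function $G$, and let $D=\{0<G<1\}$. Let $F:(0,1)\to\R$ be continuous and
strictly increasing. If $F\circ G$ is concave on $D$, then
\[
F(G(\E T))\geq\int_0^1F(\theta)\,d\theta,
\]
with equality if and only if $F\circ G$ is affine on $D$.
\end{lem}

\begin{proof}
The open interval $D$ contains $T$ almost surely, so it contains $\E T$. Let
$\ell\geq F\circ G$ be an affine function that agrees with $F\circ G$ at
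$\E T$. As $G(T)$ is uniform on $(0,1)$,
\[
\int_0^1F(\theta)\,d\theta=\E F(G(T))\leq\E\,\ell(T)=F(G(\E T)).
\]
Equality means that the interval $\{r\in D:F(G(r))=\ell(r)\}$ contains $T$
almost surely, that is, that it is all of $D$.
\end{proof}

All the rigidity in Theorem~\ref{t:main} beyond the marginal comes from the
next lemma.

\begin{lem}
\label{l:plane}
Let $h:\R^2\to[0,\infty)$ be $(-\frac12)$-concave, and suppose that
$h_t=h(\cdot,t)$ is a probability density for every $t$ in an infinite set
$S\subset\R$. Then there is $c\in\R$ such that the measure with density
$h_t(\cdot+ct)$ is the same for all $t\in S$.
\end{lem}

\begin{proof}
For $t\in S$, the set $\{h_t>0\}$ is an interval on which $h_t^{-1/2}$ is
convex, so $h_t$ is continuous in its interior. Hence the quantile function
$Q_t:(0,1)\to\R$, defined by $\int_{-\infty}^{Q_t(\theta)}h_t=\theta$, is of
class $C^1$ and satisfies $h_t(Q_t)\,Q_t'=1$.

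Take $t_0<t<t_1$ in $S$, write $t=(1-\lambda)t_0+\lambda t_1$, and put
$Q=(1-\lambda)Q_{t_0}+\lambda Q_{t_1}$. The hypothesis on $h$ and the concavity
of the square root give
\begin{equation}
\label{eq:key}
h_t(Q)^{-1/2}\leq(1-\lambda)\sqrt{Q_{t_0}'}+\lambda\sqrt{Q_{t_1}'}
\leq\sqrt{Q'}.
\end{equation}
So $h_t(Q)\,Q'\geq1$. Integrating over $(0,\theta)$ and over $(\theta,1)$, we
get
\[
\int_{-\infty}^{Q(\theta)}h_t\geq\theta
\qquad\text{and}\qquad
\int_{Q(\theta)}^{\infty}h_t\geq1-\theta.
\]
Since $\int h_t=1$, both are equalities, and $Q=Q_t$. The three points of $S$
were arbitrary, so $Q_t=A+tB$ for all $t\in S$, with $A,B\in C^1(0,1)$.
Moreover, the two ends of \eqref{eq:key} now coincide, and the strict concavity
of the square root yields $Q_{t_0}'=Q_{t_1}'$. Thus $B$ is a constant $c$, and
$h_t(\cdot+ct)$ has the quantile function $A$ for every $t\in S$.
\end{proof}

\section{A result in higher dimensions}
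\label{s:high}

The exponent $-\frac12$ is that of convex measures in the plane. This allows us
to apply Lemma~\ref{l:plane} to projections.

\begin{prop}
\label{p:cylinder}
Let $m\geq1$, let $J$ be a non-empty open interval, and let
$k:\R^m\times J\to[0,\infty)$ be $p$-concave, with $p\geq-\frac1{m+1}$. Suppose
that, for almost every $t\in J$, the function $k(\cdot,t)$ is the density of an
integrable random vector $Y_t$. Then there are $\beta\in\R^m$ and a $p$-concave
function $w$ on $\R^m$ such that $k(y,t)=w(y-t\beta)$ almost everywhere.
\end{prop}

\begin{proof}
Extend $k$ by zero to $\R^{m+1}$. The measure with density $k$ gives mass at
most $b-a$ to $\R^m\times[a,b]$, and it is convex by Theorem~\ref{t:borell}.
For $\xi\neq0$, its image under the linear map
$(y,t)\mapsto(\langle y,\xi\rangle,t)$ is therefore a locally finite,
absolutely continuous, convex measure on $\R^2$. By Theorem~\ref{t:borell}
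again, this image has a $(-\frac12)$-concave density $h^\xi$. By Fubini's
theorem, there is a set $S$ of full measure in $J$ such that, for all $t\in S$
and all $\xi\in\Q^m\setminus\{0\}$, the vector $Y_t$ is defined and
$\langle Y_t,\xi\rangle$ has the density $h^\xi(\cdot,t)$.

For each such $\xi$, Lemma~\ref{l:plane} gives a number $c_\xi$ for which the
law of $\langle Y_t,\xi\rangle-c_\xi t$ does not depend on $t\in S$. Fix
$t_0\neq t_1$ in $S$. Taking expectations, we find
\[
c_\xi=\langle\beta,\xi\rangle,\qquad\text{where}\quad
\beta=\frac{\E Y_{t_1}-\E Y_{t_0}}{t_1-t_0}.
\]
Hence the characteristic functions of the vectors $Y_t-t\beta$, $t\in S$, agree
on $\Q^m$, and by continuity on $\R^m$. These vectors therefore all have the
density $w=k(\cdot+t_0\beta,t_0)$, which is $p$-concave.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}
\label{s:proof}

\subsection{The inequality}

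Let $X$ have the law $\mu$, and let $T=\langle X,u\rangle$. Assume first that
$T$ is not almost surely constant. By Theorem~\ref{t:borell}, its distribution
function $G$ is then continuous. Define
\[
F_s(\theta)=\frac{\theta^s-1}{s}\quad(s\neq0),\qquad F_0(\theta)=\log\theta.
\]
This is an increasing bijection from $(0,1)$ onto $I_s$, with
$\int_0^1F_s=-\frac1{1+s}$. Its inverse is $(1+sr)^{1/s}$, or $e^r$ if $s=0$.
The $s$-concavity of $\mu$, applied to the half-spaces
$\{\langle x,u\rangle\leq r\}$, says that $F_s\circ G$ is concave on
$D=\{0<G<1\}$.

In particular, $F_s\circ G$ lies below an affine function $\ell$ of positive
slope. Since $\ell(T)\geq F_s(G(T))$ and the latter is integrable, the negative
part of $T$ is integrable. This holds in every direction (trivially so if $T$
is constant), and hence $g_\mu$ exists. Now Lemma~\ref{l:jensen} gives
\[
\mu(H^-)=G(\E T)\geq F_s^{-1}\left(-\frac1{1+s}\right)=(1+s)^{-1/s}.
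\]

If $T$ is constant, then $\mu(H^-)=1$, so \eqref{eq:main} is strict. In that
case no $v\in E_0$ has $\langle v,u\rangle>0$, in agreement with the theorem.
From now on $T$ is not constant.

\subsection{Equality characterization}

Identify $E_0\cap u^\perp$ with $\R^{d-1}$. A point $x_0\in E$ and a vector
$v_0\in E_0$ with $\langle v_0,u\rangle>0$ define coordinates $(z,r)$ on $E$
through $x=x_0+z+rv_0$. Any increasing affine function of $\langle x,u\rangle$
can be made the coordinate $r$ in this way. We write $\psi(z,r)$ for a
$p$-concave density of $\mu$ in these coordinates; the constant Jacobian will
be absorbed in $w$. Put
\[
\rho(r)=(1+sr)^{1/p}\quad(s\neq0),\qquad \rho(r)=e^r\quad(s=0).
\]

By Lemma~\ref{l:jensen}, equality in \eqref{eq:main} means that $F_s\circ G$ is
affine on $D$. Equivalently, for some choice of $x_0$ and $v_0$, the coordinate
$r$ has the distribution function $F_s^{-1}$ on $I_s$. We differentiate, using
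$\frac1s=\frac1p+d$ when $s\neq0$, and this condition becomes
\begin{equation}
\label{eq:marginal}
\int_{\R^{d-1}}\psi(z,r)\,dz=\rho(r)\,(1+sr)^{d-1}
\quad\text{for almost every }r\in I_s.
\end{equation}
The right-hand side has integral one over $I_s$, so \eqref{eq:marginal} implies
that $\psi$ vanishes almost everywhere outside $\R^{d-1}\times I_s$.

If \eqref{eq:form} holds, take $v_0=v$ and integrate in $z$. This gives
\eqref{eq:marginal} up to a constant factor, which equals one because $\mu$ is
a probability measure. Hence there is equality in \eqref{eq:main}.

Conversely, assume \eqref{eq:marginal}. If $d=1$, this is already
\eqref{eq:form}, so let $d\geq2$. The map $r\mapsto\frac{r}{1+sr}$ is a
diffeomorphism from $I_s$ onto an open interval $J$. We may therefore define a
function $k$ on $\R^{d-1}\times J$ by
\begin{equation}
\label{eq:k}
\psi(z,r)=\rho(r)\,k\left(\frac{z}{1+sr},\frac{r}{1+sr}\right),
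\qquad r\in I_s.
\end{equation}
For almost every $t\in J$, the section $k(\cdot,t)$ has integral one by
\eqref{eq:marginal}, and it has a finite first moment because $\mu$ does.

The function $k$ is also $p$-concave. For $s=0$ this is clear, as
$k(y,t)=e^{-t}\psi(y,t)$. For $s\neq0$, we have
$k(\zeta)=\sigma^{1/p}\psi(\zeta/\sigma)$, where $\zeta=(y,t)$ and
$\sigma=1-st>0$. Let $\zeta=(1-\lambda)\zeta_0+\lambda\zeta_1$, with
$k(\zeta_0)k(\zeta_1)>0$, and let $\sigma_i$ be the value of $1-st$ at
$\zeta_i$. Then
$\zeta/\sigma=(1-\eta)\zeta_0/\sigma_0+\eta\,\zeta_1/\sigma_1$ with
$\eta=\lambda\sigma_1/\sigma$, and so
\[
k(\zeta)\geq\sigma^{1/p}
M_p^{(\eta)}\bigl(\psi(\zeta_0/\sigma_0),\psi(\zeta_1/\sigma_1)\bigr)
=M_p^{(\lambda)}\bigl(k(\zeta_0),k(\zeta_1)\bigr).
\]

As $p>-\frac1d$, Proposition~\ref{p:cylinder} applies with $m=d-1$. It gives
$k(y,t)=w(y-t\beta)$ almost everywhere, with $w$ a $p$-concave function. By
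\eqref{eq:k},
\[
\psi(z+r\beta,r)=\rho(r)\,w\left(\frac{z}{1+sr}\right)
\quad\text{for almost all }(z,r)\in\R^{d-1}\times I_s.
\]
This is \eqref{eq:form} with $v=v_0+\beta$, and Theorem~\ref{t:main} is proved.
\qed

\begin{rem}
\label{r:compare}
To compare \eqref{eq:form} with \cite[Theorem~1.4]{FLLMT}, suppose that the
axis $x_0+\R v$ passes through the origin. Set $c=1/\langle v,u\rangle$,
$\tilde v=cv$ and $r_1=\langle x_0,u\rangle$, and let $a=c|s|$ if $s\neq0$ and
$a=c$ if $s=0$. Then \eqref{eq:form} says that $\psi(z+r\tilde v)$ vanishes for
$r>r_1$ and, for $r<r_1$, equals
\[
\begin{cases}
(1+a(r-r_1))^{1/p}\,w\bigl(\frac{z}{1+a(r-r_1)}\bigr)
\quad\text{(zero for $r\leq r_1-\frac1a$)}, & s>0,\\[1mm]
e^{a(r-r_1)}\,w(z), & s=0,\\[1mm]
(1+a(r_1-r))^{1/p}\,w\bigl(\frac{\mathcal R-r_1}{\mathcal R-r}\,z\bigr),
\quad \mathcal R=r_1+\frac1a, & s<0.
\end{cases}
\]
The alternative at the apex stated in \cite{FLLMT} can be read off from the
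first line. If $s=\frac1d$, then $p=+\infty$ and $\psi$ is constant on its
support, up to a null set. If $0<s<\frac1d$, then $w$ is bounded and the
formula tends to zero at the apex.

These are the three formulas of \cite{FLLMT}, with two corrections. First, for
$s<0$ the arXiv version has the factor $(1+a(r-r_1))_+^{1/p}$, which is not
integrable, and it leaves $\mathcal R>r_1$ free. The sign and the value of
$\mathcal R$ should be as above.

Second, one may have to translate $\mu$ before the axis can pass through the
origin. When $E$ is a linear subspace, this happens in only one situation. If
$s=0$, any line in $E$ parallel to $v$ can serve as the axis, after a
translation of $w$. If $s\neq0$, the same is true of any line in $E$ that is
transversal to $u^\perp$ and passes through the apex $b=x_0-v/s$. So the axis
can be taken through the origin unless $b\in u^\perp\setminus\{0\}$. An example
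of this exception is the triangle with vertices $(1,0)$, $(0,1)$, $(2,1)$, with
$u=(0,1)$.
\end{rem}

\section{The Gaussian measure}
\label{s:gauss}

We use Ehrhard's inequality \cite{Ehr1}: for closed convex sets $A,B\subset\R^n$
of positive measure and $\lambda\in(0,1)$,
\[
\Phi^{-1}\bigl(\gamma_n((1-\lambda)A+\lambda B)\bigr)\geq
(1-\lambda)\Phi^{-1}(\gamma_n(A))+\lambda\Phi^{-1}(\gamma_n(B)).
\]

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
We may assume that $K$ is closed. Set
\[
G(r)=\tfrac1t\,\gamma_n(\{x\in K:\langle x,u\rangle\leq r\}),
\qquad F(\theta)=\Phi^{-1}(t\theta).
\]
By Ehrhard's inequality, $F\circ G$ is concave on $D=\{0<G<1\}$. Since
$\int_0^1F=-\varphi(\Phi^{-1}(t))/t$, the bound follows from
Lemma~\ref{l:jensen}. If $K=\{\langle x,u\rangle\leq r_1\}$, then $F(G(r))=r$
on $D$, and there is equality.

Conversely, suppose that there is equality, so that $tG(r)=\Phi(ar+b)$ on $D$
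for some $a>0$ and $b\in\R$. As $G$ tends to zero at the left end of $D$, we
have $D=(-\infty,r_1)$ for some $r_1\leq+\infty$. If $K$ contains a translate
of $u^\perp$, as it does when $n=1$, then it is a union of such translates,
being closed and convex, and we are done.

Suppose that it does not. For $r\in D$, let $\Phi(q(r))$ be the
$(n-1)$-dimensional Gaussian measure of the section
$\{z\in u^\perp:z+ru\in K\}$. This measure lies strictly between $0$ and $1$,
so $q$ is finite. By Ehrhard's inequality in $u^\perp$, the function $q$ is
concave, hence continuous. Differentiating $tG$, we obtain
\[
\Phi(q(r))=\frac{a\,\varphi(ar+b)}{\varphi(r)}=e^{-P(r)},\qquad r\in D,
\]
where $P$ is a polynomial of degree at most two that is positive on $D$. It is
not constant, for otherwise $a=1$, $b=0$ and $P=0$. Thus $q(r)\to-\infty$ as
$r\to-\infty$, at least linearly by concavity, and $P$ must have degree two.
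Completing the square, we get $\Phi(q)=C\varphi(L)$, with $C>0$ and $L$ an
affine function of positive slope.

Since $\Phi(x)\sim\varphi(x)/|x|$ as $x\to-\infty$, for every $\varepsilon>0$
we have $\Phi(x)<C\varphi(x)<\Phi(x+\varepsilon)$ for all sufficiently negative
$x$. Therefore $q-L$ is positive near $-\infty$ and tends to zero there. But a
concave function with limit zero at $-\infty$ is non-increasing, hence nowhere
positive. This contradiction finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Z.~M. Balogh and A.~Krist\'aly, Equality in Borell-Brascamp-Lieb
inequalities on curved spaces, \emph{Adv. Math.} 339 (2018), 453--494.

\bibitem{Bor} C.~Borell, Convex set functions in $d$-space, \emph{Period. Math.
Hungar.} 6 (1975), 111--136.

\bibitem{BOS} V.-E. Brunel, S.~Ohta and J.~Serres, A generalization of
Gr\"unbaum's inequality in RCD$(0,N)$-spaces, arXiv:2408.15030.

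\bibitem{BF} D.~Bucur and I.~Fragal\`a, Lower bounds for the
Pr\'ekopa-Leindler deficit by some distances modulo translations,
\emph{J. Convex Anal.} 21 (2014), 289--305.

\bibitem{CW} H.~Cram\'er and H.~Wold, Some theorems on distribution functions,
\emph{J. London Math. Soc.} 11 (1936), 290--294.

\bibitem{Dub} S.~Dubuc, Crit\`eres de convexit\'e et in\'egalit\'es
int\'egrales, \emph{Ann. Inst. Fourier} 27 (1977), 135--165.

\bibitem{Ehr1} A.~Ehrhard, Sym\'etrisation dans l'espace de Gauss,
\emph{Math. Scand.} 53 (1983), 281--301.

\bibitem{Ehr2} A.~Ehrhard, \'El\'ements extr\'emaux pour les in\'egalit\'es de
Brunn-Minkowski gaussiennes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
22 (1986), 149--168.

\bibitem{FLLMT} M.~Fradelizi, D.~Langharst, J.~Liu, F.~Mar\'in Sola and
S.~Tang, Gr\"unbaum's inequality for Gaussian and convex probability measures,
arXiv:2507.06759.

\bibitem{Gar} R.~J. Gardner, The Brunn-Minkowski inequality, \emph{Bull. Amer.
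Math. Soc.} 39 (2002), 355--405.

\bibitem{Gru} B.~Gr\"unbaum, Partitions of mass-distributions and of convex
bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{HM} R.~Henstock and A.~M. Macbeath, On the measure of sum-sets. I. The
theorems of Brunn, Minkowski, and Lusternik, \emph{Proc. London Math. Soc. (3)}
3 (1953), 182--194.

\bibitem{Kla} D.~A. Klain, On the equality conditions of the Brunn-Minkowski
theorem, \emph{Proc. Amer. Math. Soc.} 139 (2011), 3719--3726.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions
and sampling algorithms, \emph{Random Structures Algorithms} 30 (2007),
307--358.

\bibitem{MR} J.~M. Machado and J.~P.~G. Ramos, A height transportation approach
to the quantitative Pr\'ekopa-Leindler inequality, arXiv:2611.03295.

\bibitem{MSZ} S.~Myroshnychenko, M.~Stephen and N.~Zhang, Gr\"unbaum's
inequality for sections, \emph{J. Funct. Anal.} 275 (2018), 2516--2537.

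\bibitem{Roc} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\end{thebibliography}

\end{document}
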